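\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\TT}{\mathbb T}
\newcommand{\Qbar}{\overline{\mathbb Q}_\ell}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\E}{\mathfrak E}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Fr}{\mathcal F}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
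\numberwithin{equation}{section}

\title{\bf On the rank of the Eisenstein Hecke algebra\\
of Drinfeld modular curves of prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F_q$ be a finite field and $\ell$ a prime number different from its
characteristic. For a prime $\p$ of $\F_q[t]$, let $g_\ell(\p)$ be the
$\Z_\ell$-rank of the Hecke algebra of the Drinfeld modular curve $X_0(\p)$,
completed at the Eisenstein prime above $\ell$. For classical modular curves
the study of this rank goes back to a question of Mazur, and it is open whether
the rank is unbounded for fixed $\ell$. We settle the function field case: for
every $q$ and every $\ell\nmid q$ there is a constant $c>0$ such that
$g_\ell(\p)\geq c\deg\p$ for infinitely many primes $\p$. These primes are
explicit. Along them, the number of irreducible components of the Hecke algebra
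and the number of slopes of its Newton polygon are unbounded as well.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power, $\ell\nmid q$ a prime number and $\p$ a nonzero prime
ideal of $\F_q[t]$. We write $|\p|=q^{\deg\p}$. Let $\TT(\p)$ be the ring
generated by the Hecke operators $T_\q$, $\q\neq\p$, on the Jacobian of the
Drinfeld modular curve $X_0(\p)$. The Eisenstein ideal $\E(\p)\subset\TT(\p)$
is generated by the elements $T_\q-|\q|-1$. We denote by $T_\ell(\p)$ the
completion of $\TT(\p)$ with respect to the ideal $(\ell,\E(\p))$ and put
\[
g_\ell(\p)=\rank_{\Z_\ell}T_\ell(\p).
\]
Thus $g_\ell(\p)$ is the number of cuspidal eigenforms of level $\p$ over
$\Qbar$ which are congruent to the Eisenstein series. It is positive if and
only if $\ell$ divides
\[
N(\p)=\begin{cases}
(|\p|-1)/(q-1)&\text{if $\deg\p$ is odd,}\\
(|\p|-1)/(q^2-1)&\text{if $\deg\p$ is even.}
\end{cases}
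\]

For classical modular curves of prime level, Mazur showed that the
corresponding algebra is generated over $\Z_\ell$ by one element. He asked what
can be said in general about its Newton polygon, or at least about its rank
\cite[II, \S19]{Ma}. Merel \cite{Me} found a criterion for the rank to exceed
one. Calegari and Emerton \cite{CE} identified the algebra in terms of a Galois
deformation ring, Wake and Wang-Erickson \cite{WWE} expressed the rank through
Massey products, and Lecouturier \cite{Le} did so through higher Eisenstein
elements. Numerical data suggest that for fixed $\ell$ the rank takes
arbitrarily large values, but none of these criteria has led to a proof. The
difficulty is that the conditions for large rank involve extensions ramified at
the level itself, so they cannot be imposed by the Chebotarev density theorem.

Mazur's theory was carried over to Drinfeld modular curves by Tamagawa
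\cite{Ta} and P\'al \cite{P1,P2}. In particular, P\'al determined the index of
$\E(\p)$ and proved that this ideal is locally principal. The question about
the rank therefore takes the same form as over $\Q$. In this paper we prove
that $g_\ell(\p)$ is unbounded for every fixed pair $(q,\ell)$. We write $v$
for the $\ell$-adic valuation.

\begin{theorem}\label{main}
Let $q$ be a prime power and $\ell\nmid q$ a prime number. Let $\p=(P(t))$ be a
prime of $\F_q[t]$ such that $\ell\mid N(\p)$ and $t$ is not an $\ell$-th power
modulo $\p$. Put
\[
s=1+v\big((|\p|-1)/N(\p)\big),\qquad e=\ell^{s-1}.
\]
Then $\p_m=(P(t^m))$ is a prime ideal for every $m=\ell^j$, $j\geq 0$, and the
following statements hold.
\begin{itemize}
\item[\rm(i)] We have
\[
g_\ell(\p_m)\ \geq\ \frac{1}{4s}\Big(\frac me-5\Big).
\]
In particular, $g_\ell(\p_m)\geq(m-5)/4$ if $\ell\nmid q^2-1$.
\item[\rm(ii)] There are a distinguished polynomial $F\in\Z_\ell[Y]$ and
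Eisenstein polynomials $E_1,E_2,\ldots\in\Z_\ell[Y]$ such that for all $j$
\[
T_\ell(\p_{\ell^j})\cong\Z_\ell[Y]/(F E_1\cdots E_j),
\]
with $Y$ corresponding to a generator of the Eisenstein ideal.
\item[\rm(iii)] As $j\to\infty$, the number of minimal primes of
$T_\ell(\p_{\ell^j})$ and the number of distinct slopes of the Newton polygon
of $FE_1\cdots E_j$ both tend to infinity.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
For every prime power $q$ and every prime number $\ell\nmid q$,
\[
\limsup_{\deg\p\to\infty}\ \frac{g_\ell(\p)}{\deg\p}>0 .
\]
\end{corollary}

\begin{remarks}
1. For $q=2$ and $\ell=7$ one can take $P=t^3+t+1$. The prime level
$t^{3m}+t^m+1$, $m=7^j$, then has rank at least $(m-5)/4$.

\noindent
2. The primes $\ell$ dividing $q^2-1$, which behave like the primes $2$ and $3$
in Mazur's theory, are included. They affect only the constant in (i).

\noindent
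3. We prove no upper bound for $g_\ell(\p_m)$, and we do not determine which
integers occur as ranks.

\noindent
4. The proof uses the self-maps $t\mapsto t^m$ of the projective line. It does
not apply to the original question over $\Q$, which is left open here.
\end{remarks}

To our knowledge, the unboundedness of $g_\ell(\p)$ had not been proved for any
fixed pair $(q,\ell)$. It already follows from statement (ii), which comes from
base change and P\'al's index formula, but this gives only growth of order
$\log\deg\p$. For the linear bound (i) we construct a Galois representation
over $(\Z/\ell^s)[Y]/(Y^r)$ with $r$ proportional to $m$. We build it degree by
degree, with coefficients that are polynomial functions on the set of
compatible $\ell$-power roots of $t$. Each obstruction vanishes once the degree
of these functions is allowed to grow by two.

Several of the ingredients are taken from earlier work. The passage from Galois
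deformations to the rank follows the approach of \cite{CE} and \cite{WWE}, and
Proposition~\ref{criterion} is an elementary form of the numerical criterion
used there. We control $H^2$ of the fundamental group of a curve by comparing
it with \'etale cohomology and applying excision at the removed primes, as
Schmidt does in \cite[\S\S2--4]{Sch}. The substitution $t\mapsto t^m$ was used
to produce primes of $\F_q[t]$ with special properties by Hall \cite{Ha} and
Pollack \cite{Po}, and Angl\`es and Taelman \cite{AT} used an Artin--Schreier
substitution in a similar way. The bookkeeping of degrees in
Section~\ref{aux} is that of polynomial sequences in nilpotent groups, cf.\
\cite{Lei}.

\section{The Hecke algebra and the fundamental group}\label{hecke}

In this section $\p$ is any prime of $\F_q[t]$ with $\ell\mid N(\p)$. We put
$Q=|\p|$ and $s=1+v((Q-1)/N(\p))$. Let
\[
U=\A^1_{\F_q}\sm\{\p\},\qquad \Pi=\pi_1(U),\qquad
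\overline\Pi=\pi_1(U_{\overline\F_q}).
\]
Frobenius elements are arithmetic ones, and $\chi\colon\Pi\to\Z_\ell^\times$ is
the cyclotomic character, so that $\chi(\Frob_\q)=|\q|$.

\begin{definition}
A continuous irreducible representation $\rho\colon\Pi\to\GL_2(\Qbar)$ is
\emph{of level $\p$} if $\det\rho=\chi$, the inertia group at $\p$ acts
nontrivially and unipotently, and the restriction of $\rho$ to the
decomposition group at $\infty$ is ramified and of the form
$\left(\begin{smallmatrix}\chi&*\\0&1\end{smallmatrix}\right)$. We denote by
$\Sigma(\p)$ the set of isomorphism classes of those $\rho$ of level $\p$ for
which $\tr\rho\equiv1+\chi$ modulo the maximal ideal of $\overline\Z_\ell$.
\end{definition}

We need two results from the literature. The first is the Langlands
correspondence for $\GL_2$ over $\F_q(t)$, including its compatibility with the
local correspondence \cite[Th\'eor\`eme VI.9, Corollaire VII.5]{La}, combined
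with Drinfeld's description of the cohomology of $X_0(\p)$, see \cite{Dr} and
\cite[\S4]{GR}. All cusp forms of level $\p$ are new, since $X_0(1)$ has genus
zero.

\begin{theorem}\label{langlands}
The ring $\TT(\p)$ is reduced, and free of finite rank over $\Z$. The ring
homomorphisms $\lambda\colon\TT(\p)\to\Qbar$ correspond bijectively to the
isomorphism classes of representations $\rho$ of level $\p$, by the rule
$\lambda(T_\q)=\tr\rho(\Frob_\q)$ for $\q\neq\p$.
\end{theorem}

\begin{theorem}[P\'al \cite{P1,P2}]\label{pal}
There is an isomorphism $\TT(\p)/\E(\p)\cong\Z/N(\p)\Z$.
\end{theorem}

By Theorem~\ref{langlands} we have $g_\ell(\p)=\#\Sigma(\p)$. By the Chebotarev
density theorem, $T_\ell(\p)$ is the $\Z_\ell$-subalgebra of
$\prod_{\rho\in\Sigma(\p)}\Qbar$ generated by the tuples
$(\tr\rho(\alpha))_\rho$, $\alpha\in\Pi$. Its Eisenstein ideal is generated by
the tuples $(\tr\rho(\alpha)-1-\chi(\alpha))_\rho$.

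\medskip
Let $\Pi^{(\ell)}$ be the largest quotient of $\Pi$ in which the image of
$\overline\Pi$ is a pro-$\ell$ group. The semisimplified reduction of any
$\rho\in\Sigma(\p)$ is $1\oplus\chi$, so $\rho$ factors through $\Pi^{(\ell)}$.
We choose a Frobenius element $\varphi$ in a decomposition group at $\infty$,
and an element $\tau$ of an inertia group at $\p$ which generates the maximal
pro-$\ell$ quotient of that inertia group.

\begin{lemma}\label{generation}
The group $\Pi^{(\ell)}$ is topologically generated by $\varphi$ and $\tau$.
\end{lemma}

\begin{proof}
Since $\infty$ has degree one, $\varphi$ generates $\Pi/\overline\Pi$. In
particular, it permutes the geometric points above $\p$ transitively. The
affine line over $\overline\F_q$ has no connected \'etale covering with group
$\Z/\ell$. Hence the elements $\varphi^i\tau\varphi^{-i}$ generate the Frattini
quotient of the maximal pro-$\ell$ quotient of $\overline\Pi$. They therefore
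generate that pro-$\ell$ quotient itself.
\end{proof}

Let $\Fr$ be the free profinite group on the letters $\varphi,\tau$. It maps
onto $\Pi^{(\ell)}$. We define a continuous homomorphism
$\rho^{u}\colon\Fr\to\GL_2(\Z_\ell[[Y]])$ by
\begin{equation}\label{matrices}
\varphi\longmapsto\begin{pmatrix}q&0\\Y&1\end{pmatrix},\qquad
\tau\longmapsto\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\end{equation}
For $\rho\in\Sigma(\p)$ put $y(\rho)=\tr\rho(\varphi\tau)-q-1$. This is an
element of the maximal ideal of $\overline\Z_\ell$. Finally, put
\[
F_\p(Y)=\prod_{\rho\in\Sigma(\p)}\big(Y-y(\rho)\big).
\]
The next lemma provides the generator of the Eisenstein ideal that we will use.

\begin{lemma}\label{monogenic}
Every $\rho\in\Sigma(\p)$, viewed as a representation of $\Fr$, is isomorphic
to the specialization of $\rho^u$ at $Y=y(\rho)$. The polynomial $F_\p$ is a
distinguished polynomial in $\Z_\ell[Y]$ with simple roots. We have
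\[
T_\ell(\p)\cong\Z_\ell[Y]/(F_\p),\qquad v(F_\p(0))=v(N(\p)),
\]
and $Y$ corresponds to a generator of the Eisenstein ideal.
\end{lemma}

\begin{proof}
The matrix $\rho(\tau)$ is unipotent and different from $1$, and
$\rho(\varphi)$ has the eigenvalues $q$ and $1$. So each of them has exactly
one line of fixed vectors. These two lines are distinct, by
Lemma~\ref{generation} and the irreducibility of $\rho$. Take the first basis
vector fixed by $\tau$ and the second fixed by $\varphi$. After rescaling,
$\rho(\varphi)$ and $\rho(\tau)$ have the form \eqref{matrices} for some value
of $Y$. The trace of their product shows that this value is $y(\rho)$. This
proves the first assertion, and it follows that the $y(\rho)$ are pairwise
distinct.

The tuple $y=(y(\rho))_\rho$ lies in the Eisenstein ideal of $T_\ell(\p)$. For
$w\in\Fr$ we have $\tr\rho^u(w)\in1+\chi(w)+Y\Z_\ell[[Y]]$. Hence
$T_\ell(\p)=\Z_\ell[y]$, and $y$ generates the Eisenstein ideal. The
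characteristic polynomial of $y$ is $F_\p$, which gives the isomorphism. The
formula for $v(F_\p(0))$ now follows from Theorem~\ref{pal}.
\end{proof}

\begin{proposition}\label{criterion}
Let $r\geq1$. Assume that there is a continuous homomorphism
\[
\Pi^{(\ell)}\longrightarrow\GL_2\big((\Z/\ell^s)[Y]/(Y^r)\big)
\]
which sends $\varphi$ and $\tau$ to the matrices \eqref{matrices}. Then
$g_\ell(\p)\geq(r-1)/s$.
\end{proposition}

\begin{proof}
For $w\in\Fr$ let $a(w),b(w)\in\widehat\Z$ be the exponent sums of $\varphi$
and $\tau$ in $w$. Over the ring $\Q_\ell[Y]/(Y^2)$, the vector
$(q-1,Y)^{\mathrm T}$ is part of a basis and is an eigenvector of both matrices
\eqref{matrices}, with eigenvalues $q$ and $1+Y/(q-1)$. On the quotient by this
vector they act by $1$ and $1-Y/(q-1)$. Consequently
\begin{equation}\label{trace}
\tr\rho^u(w)\equiv q^{a(w)}+1+b(w)\,\frac{q^{a(w)}-1}{q-1}\,Y \pmod{Y^2}
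\end{equation}
for all finite words $w$, and by continuity for all $w\in\Fr$.

Let $\sigma$ be a Frobenius element in the decomposition group at $\p$ which
contains $\tau$, and let $\tilde\sigma\in\Fr$ lift its image in $\Pi^{(\ell)}$.
The image of the inertia group in $\Pi^{(\ell)}$ is pro-$\ell$. Hence
\[
w_0=\tilde\sigma\tau\tilde\sigma^{-1}\tau^{-Q}
\]
lies in the kernel of $\Fr\to\Pi^{(\ell)}$. Consider the power series
\[
H=\tr\rho^u(w_0\varphi)-q-1\in\Z_\ell[[Y]].
\]
By \eqref{trace} we have $H\equiv(1-Q)Y\pmod{Y^2}$. By Lemma~\ref{monogenic},
$H$ vanishes at the roots of $F_\p$, and these are simple and nonzero.
Weierstrass division gives
\[
H=YF_\p W,\qquad W\in\Z_\ell[[Y]],\qquad v(W(0))=v(Q-1)-v(N(\p))=s-1.
\]

The assumption implies $H\in(\ell^s,Y^r)$, and so
$F_\p W\in(\ell^s,Y^{r-1})$. Write $g=g_\ell(\p)$. From
$F_\p\equiv Y^g\pmod\ell$ we obtain $Y^{gs}\in(F_\p,\ell^s)$. Therefore
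\[
Y^{gs}W\in(\ell^s,Y^{r-1}).
\]
The coefficient of $Y^{gs}$ in this series is $W(0)$, which is not divisible by
$\ell^s$. Hence $gs\geq r-1$.
\end{proof}

\section{The Kummer tower}\label{tower}

From now on $\p=(P)$, $s$ and $e$ are as in Theorem~\ref{main}, $Q=|\p|$, and
$m$ denotes a power of $\ell$. Note that $\p\neq(t)$.

\begin{lemma}\label{numerics}
\begin{itemize}
\item[\rm(i)] We have $Q\equiv1\pmod{\ell^s}$. If $\ell=2$, then $\deg\p$ is
even and $Q\equiv1\pmod4$.
\item[\rm(ii)] The ideal $\p_m$ is prime, and
\[
v(N(\p_m))=v(N(\p))+v(m),\qquad 1+v\big((|\p_m|-1)/N(\p_m)\big)=s.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $v(Q-1)=v(N(\p))+s-1\geq s$. If $q$ and $\deg\p$ are both odd, then
$N(\p)$ is odd. This proves (i).

A root $\theta$ of $P$ generates $\F_Q$ and is not an $\ell$-th power there. By
(i) and the irreducibility criterion for binomials
\cite[VI, Theorem 9.1]{Lang}, $X^m-\theta$ is irreducible over $\F_Q$. Hence
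$P(t^m)$ is irreducible over $\F_q$. The degrees of $\p$ and $\p_m$ have the
same parity, and $v(Q^m-1)=v(Q-1)+v(m)$ by (i). This gives the two formulas.
\end{proof}

We put
\[
V=\Gm{}_{,\F_q}\sm\{\p\},\qquad\Gamma=\pi_1(V).
\]
Fix a compatible system of roots $t_m=t^{1/m}$ and a compatible system of
primitive $m$-th roots of unity $\zeta_m$. Define
$\kappa\colon\Gamma\to\Z_\ell$ by $\alpha(t_m)=\zeta_m^{\kappa(\alpha)}t_m$.
The action of $\Gamma$ on the systems $(\zeta_m^xt_m)_m$, $x\in\Z_\ell$, is
\begin{equation}\label{action}
\alpha\cdot x=\chi(\alpha)x+\kappa(\alpha).
\end{equation}
The field $\F_q(t_m)$ corresponds to the open subgroup
\[
\Gamma_m=\{\alpha\in\Gamma\mid\kappa(\alpha)\in m\Z_\ell\}.
\]
We identify $\p_m$ with the prime $(P(t_m))$ of $\F_q[t_m]$, and write $\Pi_m$
for the group $\Pi$ of Section~\ref{hecke} attached to $\p_m$. It is the
quotient of $\Gamma_m$ by the closed normal subgroup generated by an inertia
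group at $t_m=0$.

The fields $\F_q(t_m)$ are totally ramified over $0$ and $\infty$, and
unramified over $\p$. So we can choose elements $\varphi,\tau\in\Gamma$ as in
Section~\ref{hecke} with
\[
\kappa(\varphi)=\kappa(\tau)=0 .
\]
They lie in every $\Gamma_m$, and we use their images in $\Pi_m$ as the chosen
elements at level $\p_m$.

\begin{proposition}\label{basechange}
The polynomial $F_{\p_m}$ divides $F_{\p_{\ell m}}$, and the quotient is an
Eisenstein polynomial.
\end{proposition}

\begin{proof}
The inclusion $\F_q[t_m]\subset\F_q[t_{\ell m}]$ induces a homomorphism
$\Pi^{(\ell)}_{\ell m}\to\Pi^{(\ell)}_m$. It preserves $\varphi$ and $\tau$, so
it is surjective by Lemma~\ref{generation}. Hence the pullback $\rho'$ of any
$\rho\in\Sigma(\p_m)$ is irreducible. The conditions on the determinant, on the
trace and on the two ramified places persist under finite extension, since a
nontrivial unipotent matrix over $\Qbar$ has infinite order. Thus
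$\rho'\in\Sigma(\p_{\ell m})$, and $y(\rho')=y(\rho)$. As $F_{\p_m}$ has simple
roots, it divides $F_{\p_{\ell m}}$. The quotient is distinguished, and its
constant term has valuation one by Lemmas~\ref{monogenic} and~\ref{numerics}.
\end{proof}

\section{Cohomology with polynomial coefficients}\label{coh}

Let $\Lambda=\Z/\ell^s$. For $D\geq0$, let $\Pol_D$ be the $\Lambda$-module of
functions $\Z_\ell\to\Lambda$ with basis
\[
x\longmapsto\binom xj,\qquad 0\leq j\leq D.
\]
Its elements are the reductions of those polynomials of degree at most $D$ over
$\Q_\ell$ which map $\Z_\ell$ to $\Z_\ell$. Hence
$\Pol_D\cdot\Pol_{D'}\subset\Pol_{D+D'}$, and $\Pol_D$ is a finite
$\Gamma$-module under
\[
(\alpha f)(x)=f(\alpha^{-1}\cdot x).
\]
The action factors through $\pi_1(\Gm{}_{,\F_q})$. We write
$\Delta f(x)=f(x+1)-f(x)$ and let $\sigma\in\Gamma$ be a Frobenius element
at $\p$.

\begin{lemma}\label{polynomials}
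\begin{itemize}
\item[\rm(i)] $\Delta\Pol_{D+1}=\Pol_D$ and $(\sigma-1)\Pol_{D+1}=\Pol_D$.
\item[\rm(ii)] If $D<m/e$, then every $f\in\Pol_D$ is constant on the cosets of
$m\Z_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
The first equality in (i) is Pascal's rule. For the second, write
$\sigma\cdot x=Qx+u$. The element $u=\kappa(\sigma)$ is a unit, because
$Q\equiv1\pmod\ell$ and $t$ is not an $\ell$-th power modulo $\p$. We compare
the coefficients of $X^j$ in
\[
(1+X)^{Qx+u}=(1+X)^u\sum_{i\geq0}\binom xi\big((1+X)^Q-1\big)^i .
\]
For $j\geq1$ this gives
\[
\binom{Qx+u}j=Q^j\binom xj+c_j\binom x{j-1}+\text{lower terms},
\]
where
\[
c_j=uQ^{j-1}+(j-1)Q^{j-2}\binom Q2 .
\]
By Lemma~\ref{numerics}(i), $Q^j=1$ in $\Lambda$ and $\ell$ divides
$\binom Q2$. So $c_j$ is a unit, and $\sigma^{-1}-1$ maps $\Pol_{D+1}$ onto
$\Pol_D$. The operator $\sigma-1$ has the same image.

For (ii), note that $v\big(\binom mi\big)=v(m)-v(i)\geq s$ for $0<i<m/e$. The
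identity $\binom{x+m}j=\sum_i\binom mi\binom x{j-i}$ then shows that $f$ has
period $m$. The assertion follows by continuity.
\end{proof}

\begin{proposition}\label{kill}
For all $D\geq0$ and $n\in\Z$, the natural map
\[
H^2(\Gamma,\Pol_D(n))\longrightarrow H^2(\Gamma,\Pol_{D+2}(n))
\]
is zero.
\end{proposition}

\begin{proof}
For a finite $\Gamma$-module $M$, the Hochschild--Serre spectral sequence of
the universal covering gives an injection of $H^2(\Gamma,M)$ into the \'etale
cohomology group $H^2(V,M)$. It therefore suffices to prove the assertion for
the \'etale cohomology of $V$.

Put $M_D=\Pol_D(n)$. This is a locally constant sheaf on $\Gm=\Gm{}_{,\F_q}$.
Excision and purity give an exact sequence
\[
H^2(\Gm,M_D)\longrightarrow H^2(V,M_D)\longrightarrow H^1(\F_Q,M_D(-1)),
\]
which is compatible with the inclusions $M_D\subset M_{D+1}$. Since $Q=1$ in
$\Lambda$, the term on the right is $\Pol_D/(\sigma-1)\Pol_D$. By
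Lemma~\ref{polynomials}(i), it maps to zero on passing from $D$ to $D+1$.

An affine curve over $\overline\F_q$ and the field $\F_q$ both have
cohomological dimension at most one. Hence the term on the left is
\[
H^1\big(\F_q,H^1(\Gm{}_{,\overline\F_q},M_D)\big).
\]
The maximal pro-$\ell$ quotient of $\pi_1(\Gm{}_{,\overline\F_q})$ is mapped
isomorphically onto $\Z_\ell$ by $\kappa$, and it acts on $M_D$ by
translations. Therefore
\[
H^1(\Gm{}_{,\overline\F_q},M_D)=H^1(\Z_\ell,M_D)\cong\Pol_D/\Delta\Pol_D
\]
as abelian groups. Again by Lemma~\ref{polynomials}(i), this maps to zero on
passing from $D$ to $D+1$.

So the image in $H^2(V,M_{D+1})$ of a class in $H^2(V,M_D)$ comes from
$H^2(\Gm,M_{D+1})$, and it becomes zero in $H^2(V,M_{D+2})$.
\end{proof}

\begin{lemma}\label{values}
Let $n\in\Z$ and $a,b\in\Lambda$. There is a continuous $1$-cocycle
$c\colon\Gamma\to\Lambda(n)$ with $c(\varphi)=a$ and $c(\tau)=b$.
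\end{lemma}

\begin{proof}
With $U=\A^1_{\F_q}\sm\{\p\}$ we have the exact sequence
\[
H^1(U,\Lambda(n))\longrightarrow H^0(\F_Q,\Lambda(n-1))\longrightarrow
H^2(\A^1_{\F_q},\Lambda(n))=0 .
\]
The middle term is free of rank one over $\Lambda$, because $Q=1$ in $\Lambda$.
For a suitable basis of it, the first map is evaluation at $\tau$. This gives a
cocycle with $c(\tau)=b$. A cocycle on
$\mathrm{Gal}(\overline\F_q|\F_q)=\widehat\Z$ with values in a finite module
can take any prescribed value on the Frobenius, and its inflation to $\Gamma$
vanishes at $\tau$. Adding such a cocycle, we obtain $c(\varphi)=a$.
\end{proof}

\section{An auxiliary representation}\label{aux}

\begin{theorem}\label{auxiliary}
Let $r\geq1$ be an integer with $4r-2\leq m/e$. Then there is a continuous
homomorphism
\[
\rho\colon\Pi_m^{(\ell)}\longrightarrow\GL_2\big(\Lambda[Y]/(Y^r)\big)
\]
which sends $\varphi$ and $\tau$ to the matrices \eqref{matrices}.
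\end{theorem}

The proof occupies this section. Let $\varepsilon_{ab}$ be the standard matrix
units. Consider the graded subalgebra $B=\bigoplus_{i\geq0}B_i$ of
$M_2(\Lambda[Y])$ given by
\[
B_{2j}=\Lambda Y^j\varepsilon_{11}\oplus\Lambda Y^j\varepsilon_{22},\qquad
B_{2j+1}=\Lambda Y^j\varepsilon_{12}\oplus\Lambda Y^{j+1}\varepsilon_{21}.
\]
We let $\alpha\in\Gamma$ act on $B$ by conjugation with
$\delta(\alpha)=\diag(\chi(\alpha),1)$. Then $B_i$ is isomorphic to
$\Lambda\oplus\Lambda$ for even $i$, and to $\Lambda(1)\oplus\Lambda(-1)$ for
odd $i$. We view the elements of $\Pol_D\otimes_\Lambda B_i$ as $B$-valued
functions on $\Z_\ell$ and multiply them pointwise. The diagonal action
\[
(\alpha f)(x)=\delta(\alpha)\,f(\alpha^{-1}\cdot x)\,\delta(\alpha)^{-1}
\]
of $\Gamma$ respects this multiplication.

\begin{lemma}\label{cochains}
There are continuous maps $z_i\colon\Gamma\to\Pol_{2i-2}\otimes B_i$, $i\geq1$,
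such that
\begin{equation}\label{cocycle}
z_i(\alpha\beta)=z_i(\alpha)+\alpha z_i(\beta)
+\sum_{0<j<i}z_j(\alpha)\cdot\alpha z_{i-j}(\beta)
\end{equation}
for all $\alpha,\beta\in\Gamma$, and such that
\[
z_1(\varphi)(0)=q^{-1}Y\varepsilon_{21},\qquad z_1(\tau)(0)=\varepsilon_{12},
\]
\[
z_i(\varphi)(0)=z_i(\tau)(0)=0\quad\text{for } i\geq2.
\]
\end{lemma}

\begin{proof}
The map $z_1$ is provided by Lemma~\ref{values}. Let $i\geq2$, and assume that
$z_1,\ldots,z_{i-1}$ have been constructed. Equation \eqref{cocycle} says that
$dz_i=-o_i$, where
\[
o_i=\sum_{0<j<i}z_j\cup z_{i-j}.
\]
The cochain $o_i$ takes its values in $\Pol_{2i-4}\otimes B_i$, since
$(2j-2)+(2(i-j)-2)=2i-4$. It is a cocycle. Indeed,
\[
do_i=\sum_{0<j<i}\big(dz_j\cup z_{i-j}-z_j\cup dz_{i-j}\big),
\]
and after substituting $dz_j=-o_j$, every product $z_a\cup z_b\cup z_c$ with
$a+b+c=i$ occurs once with each sign.

By Proposition~\ref{kill}, $o_i$ becomes a coboundary with coefficients in
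$\Pol_{2i-2}\otimes B_i$. This gives a solution $z_i$ of \eqref{cocycle}. We
may add to it any $1$-cocycle with values in the constant functions
$\Pol_0\otimes B_i=B_i$. By Lemma~\ref{values}, we can do this in such a way
that $z_i(\varphi)(0)=z_i(\tau)(0)=0$.
\end{proof}

We put $z=1+\sum_{i\geq1}z_i$, computed in the completion $\prod_iB_i$. Then
\eqref{cocycle} reads
\begin{equation}\label{nonabelian}
z(\alpha\beta)=z(\alpha)\cdot\alpha z(\beta).
\end{equation}
The next lemma will remove the ramification at $0$.

\begin{lemma}\label{product}
Let $Z=1+\sum_{i\geq1}Z_i$ with $Z_i\in\Pol_{2i-2}\otimes B_i$. If $i\geq1$ and
$2i\leq m/e$, then the component of degree $i$ of
$Z(0)Z(1)\cdots Z(m-1)$ is zero.
\end{lemma}

\begin{proof}
For an integer $x\geq0$, let $G_i(x)$ be the component of degree $i$ of
$Z(0)\cdots Z(x-1)$. Then $G_0=1$, and for $i\geq1$ we have $G_i(0)=0$ and
\[
\Delta G_i=Z_i+\sum_{0<j<i}G_{i-j}Z_j .
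\]
We claim that, for $i\geq 1$, the function $G_i$ is the restriction of an
element of $\Pol_{2i-1}\otimes B_i$. By induction, the right hand side above
lies in $\Pol_{2i-2}\otimes B_i$, so the claim follows from
Lemma~\ref{polynomials}(i). If $2i\leq m/e$, then
Lemma~\ref{polynomials}(ii) gives $G_i(m)=G_i(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{auxiliary}]
For $\alpha\in\Gamma_m$ we define
\[
\rho(\alpha)=z(\alpha)(0)\cdot\delta(\alpha)\ \bmod Y^r .
\]
Since $B_i\subset Y^rM_2(\Lambda[Y])$ for $i\geq2r$, only the components with
$i\leq2r-1$ contribute. For these we have $2i\leq m/e$.

Let $\alpha,\beta\in\Gamma_m$. Then $\alpha^{-1}\cdot0\in m\Z_\ell$, and
Lemma~\ref{polynomials}(ii) shows that
$z(\beta)(\alpha^{-1}\cdot0)\equiv z(\beta)(0)\pmod{Y^r}$. From
\eqref{nonabelian} we obtain
\[
\rho(\alpha\beta)
=z(\alpha)(0)\,\delta(\alpha)\,z(\beta)(\alpha^{-1}\cdot0)\,\delta(\beta)
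=\rho(\alpha)\rho(\beta).
\]
Hence $\rho$ is a continuous homomorphism on $\Gamma_m$. By
Lemma~\ref{cochains},
\[
\rho(\varphi)=(1+q^{-1}Y\varepsilon_{21})\diag(q,1),\qquad
\rho(\tau)=1+\varepsilon_{12},
\]
and these are the matrices \eqref{matrices}.

The character $\chi$ is trivial on the geometric fundamental group. So $\rho$
maps the geometric part of $\Gamma_m$ into the image of
$1+\bigoplus_{i\geq1}B_i$, which is a finite $\ell$-group. It remains to show
that $\rho$ is unramified at $t_m=0$.

Let $I\subset\Gamma$ be an inertia group at $t=0$, and choose $\gamma\in I$
with $\kappa(\gamma)=-1$. The group $I\cap\Gamma_m$ is an inertia group at
$t_m=0$, and its maximal pro-$\ell$ quotient is generated by $\gamma^m$. We
have $\delta(\gamma)=1$ and $(\gamma f)(x)=f(x+1)$. With $Z=z(\gamma)$,
equation \eqref{nonabelian} gives
\[
z(\gamma^m)(0)=Z(0)Z(1)\cdots Z(m-1).
\]
By Lemma~\ref{product}, this is congruent to $1$ modulo $Y^r$. Hence $\rho$ is
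trivial on $I\cap\Gamma_m$, and it factors through $\Pi_m^{(\ell)}$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

By Lemma~\ref{numerics}, the ideal $\p_m$ is prime, $\ell$ divides $N(\p_m)$,
and the integer $s$ is the same for $\p_m$ as for $\p$.

Statement (i) is trivial if $m/e\leq5$. Otherwise $m/e$ is an integer, and we
put
\[
r=\Big\lfloor\frac{m/e+2}{4}\Big\rfloor .
\]
Theorem~\ref{auxiliary} shows that the assumption of
Proposition~\ref{criterion} holds at level $\p_m$. Therefore
\[
g_\ell(\p_m)\geq\frac{r-1}{s}\geq\frac1{4s}\Big(\frac me-5\Big).
\]
If $\ell\nmid q^2-1$, then $s=e=1$. This proves (i).

For (ii) we put $F=F_\p$ and $E_j=F_{\p_{\ell^j}}/F_{\p_{\ell^{j-1}}}$. The
$E_j$ are Eisenstein polynomials by Proposition~\ref{basechange}, and the
description of $T_\ell(\p_{\ell^j})$ is that of Lemma~\ref{monogenic}.

The polynomial $FE_1\cdots E_j$ has simple roots, so $T_\ell(\p_{\ell^j})$ has
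at least $j+1$ minimal primes. By (i), the sum $\deg E_1+\cdots+\deg E_j$ grows
at least exponentially in $j$. Hence the degrees $\deg E_i$ take infinitely
many values. The roots of $E_i$ have valuation $1/\deg E_i$, so the number of
distinct slopes tends to infinity. This proves (iii) and completes the proof of
Theorem~\ref{main}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $n=2\ell$ if $\ell\mid q^2-1$, and $n=2(\ell-1)$ otherwise. In both cases
$\ell$ divides $(q^n-1)/(q^2-1)$. Let $P$ be the minimal polynomial of a
generator of the cyclic group $\F_{q^n}^\times$. Then $\p=(P)$ satisfies the
assumptions of Theorem~\ref{main}, and $\deg\p_m=nm$. By statement (i), the
upper limit in question is at least $1/(4sen)$.
\end{proof}

\end{document}
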